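# Sharp zero-free radii and a deterministic approximation scheme for mixed discriminants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that the mixed discriminant $D(I+z_1Q_1,\dots,I+z_nQ_n)$ is non-zero if $|z_k|\le 1$ and the $Q_k$ are real symmetric $n\times n$ matrices of operator norm at most $0.045$. We show that for large $n$ the constant $0.045$ can be replaced by any $\gamma<1$, and by any $\gamma<1/\sqrt2$ if the $Q_k$ are arbitrary complex matrices. Both thresholds are optimal. The constant $1/4$ works for complex matrices and every $n$. Up to the two thresholds, we approximate the mixed discriminant within relative error $\epsilon$ deterministically, in time polynomial in $n$ and $1/\epsilon$. This covers positive definite matrices of any fixed condition number.

## 1. Introduction and main results

Barvinok [Ba18] showed that the mixed discriminant has no zeros in a small complex neighborhood of $(I,\dots,I)$, and deduced that it can be approximated there in quasi-polynomial time. We determine how large this neighborhood is in high dimensions, and we give a polynomial time algorithm for every smaller radius.

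### (1.1) Definitions and properties

For $n\times n$ complex matrices $A_1,\dots,A_n$, the *mixed discriminant* $D(A_1,\dots,A_n)$ is the coefficient of $t_1\cdots t_n$ in $\det(t_1A_1+\dots+t_nA_n)$. It is symmetric and multilinear. For scalars $x_k$ and matrices $L,R$ we have
$$D(x_1LA_1R,\dots,x_nLA_nR)=x_1\cdots x_n\det(LR)\,D(A_1,\dots,A_n),\tag{1.1.1}$$
and inclusion-exclusion gives
$$D(A_1,\dots,A_n)=\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}\det\sum_{j\in J}A_j.\tag{1.1.2}$$
If the $A_k$ are diagonal, then $D$ is the permanent of the matrix whose rows are their diagonals.

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $|\cdot|$ for the Euclidean norm of a vector. Running time means the number of arithmetic operations.

### (1.2) Zeros and computational complexity

The algorithm of [Ba18] takes $n^{O(\ln n-\ln\epsilon)}$ time. For positive definite matrices it requires condition numbers below $1.045/0.955\approx1.094$. We know of no later improvement of the constant $0.045$ or of this deterministic running time.

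The scaling algorithm of Gurvits and Samorodnitsky [GS02] approximates the mixed discriminant of positive semidefinite matrices within a factor of $e^n$. For bounded condition numbers the factor improves to $n^{O(1)}$ [Ba15]. Chen and Liu [CL26] recently found a fully polynomial *randomized* approximation scheme for all positive semidefinite matrices. It relies on positivity and does not address complex zeros.

More is known for permanents. The permanent is non-zero if all entries lie within $0.5$ of $1$, and this fails with $1/\sqrt2$ in place of $0.5$ [Ba17]; see [Et19] for other zero-free regions. Yi [Yi26] gave a deterministic fully polynomial scheme for permanents of dense non-negative matrices with comparable non-zero entries. For general non-negative matrices, the deterministic guarantees remain much weaker [DJ26], [K+26].

Our main result is the following.

**(1.3) Theorem.** *Let $Z_1,\dots,Z_n$ be $n\times n$ complex matrices with $\|Z_k\|\le\gamma$ for all $k$. Suppose that one of the following holds:*

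* **(H)** *$0<\gamma<1$, and each $Z_k$ is a complex multiple of a Hermitian matrix;*
* **(C)** *$0<\gamma<1/\sqrt2$.*

*Then $D(I+Z_1,\dots,I+Z_n)\neq0$, provided $n\ge n_0$, where $n_0$ depends on $\gamma$ alone.*

Case (H) contains the setting $Z_k=z_kQ_k$ of [Ba18]. It fails for $\gamma=1$, since we can take $Z_1=-I$.

Case (C) fails for $\gamma=1/\sqrt2$ and every even $n$, by a variant of the example in [Ba17]. Let $A_1$ be diagonal, with half of its diagonal entries equal to $(1+i)/2$ and half equal to $(1-i)/2$, and let $A_2=\dots=A_n=\overline{A_1}$. Then $\|A_k-I\|=1/\sqrt2$ and
$$D(A_1,\dots,A_n)=(n-1)!\,\det A_2\,\operatorname{tr}(A_1A_2^{-1})=0.$$
These matrices are diagonal, so the theorem also closes the gap between $0.5$ and $1/\sqrt2$ for permanents of large matrices.

The restriction on $n$ cannot be dropped. Let $n=3$, and let $Q_k$ be diagonal with $1$ in position $k$ and $-1$ in the other two positions. For $z=(w-1)/(w+1)$ we have
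$$D(I+zQ_1,I+zQ_2,I+zQ_3)=8(w+1)^{-3}(w^3+3w+2).$$
The cubic has a root with $\Re w>0$, and for this root $|z|<1$. We do not determine the best constant valid in all dimensions, but we prove the following bound.

**(1.4) Theorem.** *For every $n$ and all $n\times n$ complex matrices $Z_1,\dots,Z_n$ with $\|Z_k\|\le1/4$, we have $D(I+Z_1,\dots,I+Z_n)\ne0$.*

The algorithm needs no restriction on $n$.

**(1.5) Theorem.** *For each fixed $\gamma$ there is a deterministic algorithm with the following property. Given $0<\epsilon<1$ and $n\times n$ matrices $Z_1,\dots,Z_n$ with $\|Z_k\|\le\gamma$ that satisfy (H) or (C), it computes in $(2n/\epsilon)^{O_\gamma(1)}$ time a number $\widehat D$ such that*
$$|\widehat D-D|\le\epsilon|D|,\qquad\text{where } D=D(I+Z_1,\dots,I+Z_n).$$

If $A$ is positive definite with condition number at most $\kappa$, then the eigenvalues of $nA/(\kappa\operatorname{tr}A)$ lie in $[\kappa^{-2},1]$. Hence Theorem 1.5 gives a deterministic fully polynomial approximation scheme for positive definite matrices whose condition numbers are bounded by any fixed constant.

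Theorem 1.3 is a consequence of an asymptotic formula.

**(1.6) Theorem.** *Let $A_k=I+Z_k$, where $\|Z_k\|\le\gamma$ and (H) or (C) holds. There are non-zero complex numbers $x_1,\dots,x_n$ such that $S=\frac1n\sum_kx_kA_k$ is invertible, $\operatorname{tr}(x_kA_kS^{-1})=n$ for all $k$, and the matrix $G$ with entries*
$$G_{jk}=\frac{x_jx_k}{n^2}\operatorname{tr}(A_jS^{-1}A_kS^{-1})-\frac1n$$
*satisfies $\|G\|<1$ and*
$$D(A_1,\dots,A_n)=\frac{n!\,\det S}{x_1\cdots x_n}\,\det(I-G)^{-1/2}\,\bigl(1+O(n^{-c})\bigr).$$
*Here $\det(I-G)^{-1/2}$ means $\exp\sum_{m\ge1}\operatorname{tr}(G^m)/(2m)$. The constant $c>0$ and the implied constant depend on $\gamma$ alone.*

Several ingredients come from earlier work. Scaling of positive definite tuples is due to [GS02]. For permanents of doubly stochastic matrices, the determinantal formula is due to McCullagh [Mc14]. Divoux and Wang [DW26] prove a uniform version of it using a complex Gaussian representation, and we use such a representation for the large singular values in Section 4. The plan of scaling, keeping the Gaussian term exactly, and truncating the remainder appears for permanents in [Yi26]. In Section 6 we combine Banach's theorem with a bound on elementary symmetric functions, an idea of Han and Niles-Weed [HN24].

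The main new step is that *complex* tuples can be scaled, with a spectral gap and with bounds independent of $n$, all the way up to the two thresholds.

Section 2 contains preliminaries. We construct the scaling in Section 3 and estimate the expansion of the scaled mixed discriminant in Section 4. Theorems 1.3 and 1.6 are proved in Section 5, Theorem 1.4 in Section 6, and Theorem 1.5 in Section 7. The case $n=1$ is trivial, so we assume $n\ge2$.

## 2. Preliminaries

### (2.1) The operator of a tuple

With an $n$-tuple $P=(P_1,\dots,P_n)$ of $m\times m$ matrices we associate the operator
$$T_P:\mathbb C^n\longrightarrow\mathbb C^{m\times m},\qquad T_Pt=\frac1n\sum_{k=1}^nt_kP_k,$$
where the target carries the Frobenius norm. We denote its singular values by $\sigma_1\ge\sigma_2\ge\dots$. Note that $\|T_P\|_F^2=n^{-2}\sum_k\|P_k\|_F^2$. We write $\mathbf 1=(1,\dots,1)$ and $u\cdot t=\sum_ju_jt_j$.

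An $n$-tuple $B$ of $n\times n$ matrices is *centered* if $\sum_kB_k=0$ and $\operatorname{tr}B_k=0$ for all $k$. Equivalently, $T_B\mathbf 1=0$ and the image of $T_B$ is orthogonal to $I$. If $B$ is centered and $P_k=I+B_k$, then $T_P$ has the singular value $1$, with singular vectors $\mathbf 1/\sqrt n$ and $I/\sqrt n$. Its other singular values are those of the restriction of $T_B$ to $\mathbf 1^\perp$.

Let $G=G(B)$ be the matrix with entries $n^{-2}\operatorname{tr}(B_jB_k)$. It is the product of the transpose of $T_B$, taken with respect to the bilinear forms $u\cdot t$ and $\operatorname{tr}(XY)$, with $T_B$. Transposition preserves singular values, so
$$\|G\|\le\|T_B\|^2,\qquad|\operatorname{tr}G^m|\le\|T_B\|_F^2\,\|T_B\|^{2m-2}\quad\text{for } m\ge1.\tag{2.1.1}$$
Also, $\|T_B\|_F\le\max_k\|B_k\|$.

From now on we fix $\gamma$ and one of the cases (H), (C). An $n$-tuple of $m\times m$ matrices $Z_k$ is *admissible* if $\|Z_k\|\le\gamma$ for all $k$ and the condition of that case holds. Put
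$$\rho=\gamma\ \text{ in case (H)},\qquad\rho=\frac{\gamma}{\sqrt{1-\gamma^2}}\ \text{ in case (C)}.$$
In both cases $\rho<1$. A *frame* is a pair $(L,R)$ of invertible matrices such that $RR^*=L^*L$ in case (H), and $L=I$ in case (C). In case (H), the condition says that $R=L^*V$ for a unitary matrix $V$.

Both thresholds come from the following lemma. Case (H) is in the spirit of Hopf's inequality for positive matrices [Ho63].

**(2.2) Lemma.** *Let $Z$ be admissible, let $(L,R)$ be a frame, let $x\in\mathbb C^n\setminus\{0\}$, and let $P_k=x_kL(I+Z_k)R$. Then the singular values of $T_P$ satisfy $\sigma_2\le\rho\sigma_1$. In case (C), moreover, $\sum_{i\ge2}\sigma_i^2\le\rho^2\sigma_1^2$.*

*Proof.* In case (C), consider the rank one operator $T_0t=\frac1n(x\cdot t)R$. Since $\|Z_kR\|_F\le\gamma\|R\|_F$, we have $\|T_P-T_0\|_F\le\gamma\|T_0\|_F$. Thus the sine of the angle between the complex lines spanned by $T_P$ and $T_0$ is at most $\gamma$. It follows that $T_P$ lies within Frobenius distance $\gamma\|T_P\|_F$ of a multiple of $T_0$. By the Eckart–Young theorem, $\sum_{i\ge2}\sigma_i^2\le\gamma^2\sum_{i\ge1}\sigma_i^2$, which gives the claim.

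In case (H), write $Z_k=z_kQ_k$, where $|z_k|\le\gamma$ and $Q_k$ is Hermitian with $\|Q_k\|\le1$. Let $\Gamma=LL^*$ and $K_k=LQ_kL^*$. Then $-\Gamma\preceq K_k\preceq\Gamma$ and $P_k=x_k(\Gamma+z_kK_k)V$ with $V$ unitary. Dropping $V$ and transposing, we see that $T_P$ has the same non-zero singular values as the operator
$$M:F\longmapsto\frac1n\Bigl(x_k\operatorname{tr}\bigl((\Gamma+z_kK_k)F\bigr)\Bigr)_{k=1}^n.$$
By the min-max principle, it suffices to prove that $|MF|\le\gamma\sigma_1\|F\|_F$ on the hyperplane $\operatorname{tr}(\Gamma F)=0$.

On this hyperplane, $|MF|^2=n^{-2}\sum_k|x_kz_k|^2|\operatorname{tr}(K_kF)|^2$. Write $F=F_1+iF_2$ with $F_1,F_2$ Hermitian. Both $F_1$ and $F_2$ lie in the hyperplane, and
$$|MF|^2=|MF_1|^2+|MF_2|^2,\qquad\|F\|_F^2=\|F_1\|_F^2+\|F_2\|_F^2.$$
So we may assume that $F$ is Hermitian.

Let $F=F_+-F_-$ be the decomposition into positive and negative parts, and let $c=\operatorname{tr}(\Gamma F_+)=\operatorname{tr}(\Gamma F_-)$. For a given $k$, the numbers $a_\pm=\operatorname{tr}(K_kF_\pm)$ lie in $[-c,c]$. Hence
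$$|z_k(a_+-a_-)|\le\gamma\bigl(2c-|a_++a_-|\bigr)\le\gamma\,|2c+z_k(a_++a_-)|.$$
Thus each coordinate of $MF$ is, in absolute value, at most $\gamma$ times the same coordinate of $M(F_++F_-)$. Since $\|F_++F_-\|_F=\|F\|_F$, the proof is complete. ∎

The next lemma will turn this gap into bounds on the scaling factors.

**(2.3) Lemma.** *Let $M$ be a positive semidefinite operator on a space of finite dimension at least $2$, with largest eigenvalue $1$ and a corresponding unit eigenvector $v$. Let $u$ be a unit vector. Suppose that for all $c\ge0$ the two largest eigenvalues of $M+cuu^*$ satisfy $\lambda_2\le\rho^2\lambda_1$. Then*
$$|\langle u,v\rangle|\ge\delta,\qquad\text{where }\delta=(1-\rho)/3.$$

*Proof.* Suppose that $a=|\langle u,v\rangle|<\delta$, and let $w$ be the projection of $u$ onto $v^\perp$. The operator $M+cww^*$ fixes $v$ and preserves $v^\perp$. Its largest eigenvalue on $v^\perp$ is at most $1$ for $c=0$, and is always at least $c(1-a^2)$. Hence that eigenvalue equals $1$ for some $0\le c\le9/8$.

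For this $c$, the two largest eigenvalues of $M+cww^*$ equal $1$, and $c\|uu^*-ww^*\|\le2ac<1-\rho$. By Weyl's inequality, $M+cuu^*$ has $\lambda_2>\rho$ and $\lambda_1<2-\rho$. Since $\rho^2(2-\rho)\le\rho$, this is a contradiction. ∎

We also need to vary frames continuously. For this we use the classical reduction of a matrix with positive definite Hermitian part to a unitary matrix by congruence.

**(2.4) Lemma.** *Let $(L,R)$ be a frame and let $LSR=I$, where $\langle Sv,v\rangle\neq0$ for all $v\ne0$. Then for every $S'$ close enough to $S$ there is a frame $(L',R')$ with $L'S'R'=I$, and it can be chosen to tend to $(L,R)$ as $S'\to S$.*

*Proof.* In case (C), take $R'=(S')^{-1}$.

In case (H), the matrix $U=LSL^*$ is unitary. Its numerical range is compact, convex and does not contain $0$. Hence $\omega U$ has a positive definite Hermitian part for some $\omega$ with $|\omega|=1$. For $S'$ near $S$ we can therefore write
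$$\omega LS'L^*=H^{1/2}(I+iK)H^{1/2},$$
where $H$ is positive definite, $K$ is Hermitian, and both depend continuously on $S'$. Let $W=(I+K^2)^{-1/4}H^{-1/2}$ and $L'=WL$. Then
$$U'=L'S'(L')^*=\overline\omega\,(I+iK)(I+K^2)^{-1/2}$$
is unitary, and we take $R'=(L')^*(U')^*$.

If $S'=S$, then $\omega U=e^{i\Theta}$ for a Hermitian $\Theta$ with $\|\Theta\|<\pi/2$. In this case $H=\cos\Theta$, $K=\tan\Theta$ and $W=I$, so $(L',R')=(L,R)$. ∎

### (2.5) An expansion

For an $n$-tuple $B$ of $n\times n$ matrices, let $c_k$ be the sum of the coefficients of the square-free monomials of degree $k$ in $\det(I+T_Bt)$. If $|J|=k$, then the mixed discriminant of the matrices $B_j$, $j\in J$, and $n-k$ copies of $I$ equals $(n-k)!\,n^k$ times the coefficient of $\prod_{j\in J}t_j$ in $\det(I+T_Bt)$. By multilinearity,
$$\Delta(B):=\frac{D(I+B_1,\dots,I+B_n)}{n!}=\sum_{k=0}^n\omega_kc_k,\qquad\text{where }\omega_k=\frac{n^k(n-k)!}{n!}.\tag{2.5.1}$$
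Since $\omega_k=\prod_{j<k}(1-j/n)^{-1}$, we have $1\le\omega_k\le k^k/k!\le e^k$. If $k^2\le n$, then $\omega_k\le1+k^2/n$.

We will also use the numbers $\nu_m=m!\,e^m/m^m$, with $\nu_0=1$. They increase with $m$, and $\nu_m\le e\sqrt m$ for $m\ge1$.

## 3. Scaling complex tuples

**(3.1) Theorem.** *There is a constant $b=b(\gamma)\ge1$ with the following property. Let $Z$ be an admissible $n$-tuple of $n\times n$ matrices. Then there is a map $s\mapsto x(s)\in\mathbb C^n$, continuous for $|s|\le1$ and holomorphic for $|s|<1$, with $x(0)=\mathbf 1$, such that the following holds for each $s$, where $x=x(s)$, $A_k=I+sZ_k$ and $S=\frac1n\sum_kx_kA_k$.*

1. *We have $\sum_kx_k=n$, and $|x_k|$, $|x_k|^{-1}$, $\|S\|$, $\|S^{-1}\|$ are all at most $b$.*
2. *The tuple $(x_kA_kS^{-1}-I)$ is centered. It is simultaneously similar to a tuple $B$ with $\|B_k\|\le b$ and $\|T_B\|\le\rho$.*
3. *In case (C), moreover, $\|T_B\|_F\le\rho$.*

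*Proof.* Call a pair $(s,x)$ *good* if $|s|\le1$, $\sum_kx_k=n$, and there is a frame $(L,R)$ such that
$$P_k:=x_kLA_kR=I+B_k,\qquad\text{where $B$ is centered and }\|T_B\|<1.$$
The pair $(0,\mathbf 1)$ is good. For a good pair we have $LSR=I$, so $P_k=L(x_kA_kS^{-1})L^{-1}$.

*Step 1: bounds for good pairs.* By Section 2.1, $\sigma_1(T_P)=1$ and $\sigma_2(T_P)=\|T_B\|$. Lemma 2.2 gives $\|T_B\|\le\rho$, and also $\|T_B\|_F\le\rho$ in case (C). We now apply Lemma 2.3 twice.

First, by increasing $|x_k|$ we can add to $T_PT_P^*$ any non-negative multiple of the orthogonal projection onto the line spanned by $P_k$. Lemma 2.2 still applies to the modified tuple. Lemma 2.3, with the eigenvector $I/\sqrt n$, gives $n=\operatorname{tr}P_k\ge\delta\sqrt n\,\|P_k\|_F$. Thus
$$\|P_k\|_F\le\sqrt n/\delta.\tag{3.1.1}$$

Second, let $v\in\mathbb C^n$ be a unit vector or zero, and let $\zeta_k=s\langle Z_kv,v\rangle$. The $(n+1)\times(n+1)$ matrices $sZ_k\oplus\zeta_k$ form an admissible $n$-tuple. For $c>0$, take the frame $(L\oplus\sqrt c,\,R\oplus\sqrt c)$ in case (H), and $(I\oplus1,\,R\oplus c)$ in case (C). Lemma 2.2 then applies to the tuple $P_k\oplus cx_k(1+\zeta_k)$. Passing to this tuple adds
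$$c^2n^{-2}\Bigl|\sum_kx_k(1+\zeta_k)t_k\Bigr|^2$$
to the Hermitian form of $T_P^*T_P$. Lemma 2.3, with the eigenvector $\mathbf 1/\sqrt n$, gives
$$\Bigl|\sum_kx_k(1+\zeta_k)\Bigr|\ge\delta\sqrt n\,\Bigl(\sum_k|x_k(1+\zeta_k)|^2\Bigr)^{1/2}.\tag{3.1.2}$$

Taking $v=0$ in (3.1.2), we get $|x|\le\sqrt n/\delta$, and hence $\|S\|\le2/\delta$. Since $\sum_kx_k=n$, we also have $|x|\ge\sqrt n$. So for unit vectors $v$, inequality (3.1.2) gives
$$|\langle Sv,v\rangle|\ge\mu,\qquad\text{where }\mu=\delta(1-\gamma).\tag{3.1.3}$$
In particular, $\|S^{-1}\|\le1/\mu$.

In case (C), $L=I$ and $R=S^{-1}$. In case (H), the matrix $LSL^*$ is unitary, so (3.1.3) gives $\|R\|=\|L\|\le\mu^{-1/2}$. In both cases the norms of $L$, $R$, $L^{-1}=SR$ and $R^{-1}=LS$ are bounded in terms of $\gamma$. Next,
$$(1-\gamma)\sqrt n\,|x_k|\le\|x_kA_k\|_F=\|L^{-1}P_kR^{-1}\|_F,$$
so (3.1.1) bounds $|x_k|$, and therefore $\|B_k\|$, in terms of $\gamma$. Finally, $x_k\operatorname{tr}(A_kS^{-1})=n$ gives $|x_k|^{-1}\le2/\mu$.

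Thus every good pair satisfies (1)–(3). The set of good pairs is compact, because $x$, the frames and their inverses are bounded, and $\|T_B\|\le\rho$ is a closed condition.

*Step 2: local continuation.* Let
$$\phi_k(s,x)=\frac{x_k}{n}\operatorname{tr}(A_kS^{-1})-1.$$
Where it is defined, $\phi(s,\cdot)$ maps the hyperplane $\sum_kx_k=n$ into the hyperplane $\sum_k\phi_k=0$. At a good pair we have $\phi=0$ and
$$x_j\frac{\partial\phi_k}{\partial x_j}=\delta_{jk}-\frac{\operatorname{tr}(P_jP_k)}{n^2}=\delta_{jk}-\frac1n-G_{jk},$$
where $G=G(B)$ and $\delta_{jk}$ is the Kronecker symbol.

The matrix $G$ is symmetric, $G\mathbf 1=0$, and $\|G\|<1$ by (2.1.1). Hence the kernel of the displayed matrix is spanned by $\mathbf 1$. The kernel of $\partial\phi/\partial x$ is therefore spanned by $x$, which is transversal to the hyperplane $\sum_kx_k=n$.

By the implicit function theorem, near a good pair the solutions of $\phi=0$, $\sum_kx_k=n$ form the graph of a holomorphic function of $s$. By (3.1.3) and Lemma 2.4, all sufficiently close solutions with $|s|\le1$ are again good.

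*Step 3: global continuation.* By Steps 1 and 2, the projection $(s,x)\mapsto s$ is a local homeomorphism from the non-empty compact set of good pairs to the closed unit disc. Hence it is a covering map. The disc is simply connected, so there is a continuous section through $(0,\mathbf 1)$. By Step 2, it is holomorphic in the open disc. ∎

In the notation of the theorem, (1.1.1) gives
$$D(A_1,\dots,A_n)=\frac{n!\,\det S}{x_1\cdots x_n}\,\Delta(B).\tag{3.1.4}$$

## 4. Geometric decay of the expansion

**(4.1) Theorem.** *Let $0<\rho<\theta<1$ and $b>0$. There is a constant $C=C(\rho,\theta,b)$ such that for every $n$ and every centered $n$-tuple $B$ with $\|T_B\|\le\rho$ and $\|T_B\|_F\le b$, we have*
$$|\omega_kc_k|\le C\theta^k\qquad\text{for }k=0,\dots,n.$$

*Proof.* Write $T=T_B$. Choose $0<\kappa<1$ with $(1+5\kappa)e^\kappa\rho\le\theta$, and put
$$\ell=2+\frac2\kappa,\qquad\beta=\frac2{\kappa^2\rho^2},\qquad\eta=\frac1{2(\ell+1)\sqrt\beta}.$$
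Let
$$\Phi(z)=\sum_kc_kz^k=\prod_{j=1}^n\Bigl(1+\frac\partial{\partial t_j}\Bigr)\det(I+zTt)\Big|_{t=0}.$$
We claim that for all $\kappa\le\lambda\le1$,
$$|\Phi(z)|\le C\lambda^{-n}e^{n(\lambda-1)}\qquad\text{if }|z|=\tau:=\frac1{(1+5\kappa)\rho\lambda}.\tag{4.1.1}$$

The claim implies the theorem. Indeed, take $\lambda=1-(1-\kappa)k/n$, so that $\lambda\ge1-k/n$. Cauchy's inequality gives
$$|\omega_kc_k|\le C\bigl((1+5\kappa)\rho\bigr)^k\,\omega_k\Bigl(\frac n{n-k}\Bigr)^{n-k}e^{-k+\kappa k}\le C\theta^k\,\frac{\nu_{n-k}}{\nu_n}\le C\theta^k,$$
where for $k=n$ the power with exponent $n-k$ is read as $1$.

It remains to prove (4.1.1). Multiplying $B$ by a complex number of modulus $1$, we may assume that $z=\tau$.

*Step 1: an integral representation.* Take a singular value decomposition $Tt=\sum_i\sigma_i(u_i\cdot t)V_i$ with all $\sigma_i>0$. The vectors $u_i$ are orthonormal and satisfy $u_i\cdot\mathbf 1=0$. The matrices $V_i$ are orthonormal and have trace $0$. Let $\sigma_1,\dots,\sigma_r$ be the singular values exceeding $\eta$, so that $r\le b^2/\eta^2$. Let $T't=\sum_{i>r}\sigma_i(u_i\cdot t)V_i$.

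Let $\zeta\in\mathbb C^r$ be a random vector with density $\pi^{-r}e^{-|\zeta|^2}$, and let
$$w=\sum_{i\le r}\sqrt{\tau\sigma_i}\;\overline{\zeta_i}\,u_i,\qquad V=\sum_{i\le r}\sqrt{\tau\sigma_i}\;\zeta_iV_i.$$
Then $\sum_jw_j=0$ and $|w|^2=\|V\|_F^2\le\tau\rho|\zeta|^2$. For every polynomial $p$ and every $a\in\mathbb C^r$, we have $\mathbf E\,e^{\overline\zeta\cdot a}p(\zeta)=p(a)$. Therefore
$$\det(I+\tau Tt)=\mathbf E_\zeta\,e^{w\cdot t}\det(I+V+\tau T't).\tag{4.1.2}$$

Next, let $\varphi_1,\dots,\varphi_n\in[0,2\pi]$ be independent of each other and of $\zeta$, each with density $\frac1{2\pi}\left(1+\frac2\ell\cos\varphi\right)$. Put
$$\xi_j=\ell e^{i\varphi_j},\qquad a_j=\Bigl(1+\frac2\ell\cos\varphi_j\Bigr)^{-1}.$$
Then $\mathbf E\xi_j=\mathbf Ea_j=1$ and $|a_j-1|\le\kappa$. For every univariate polynomial $p$,
$$\mathbf E_{\varphi_j}(1+a_jw_j)\,p(\xi_j)=(1+w_j)p(0)+p'(0).$$
Applying $\prod_j(1+\partial/\partial t_j)$ to (4.1.2) at $t=0$, we obtain
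$$\Phi(\tau)=\mathbf E\,\det(I+X)\prod_{j=1}^n(1+a_jw_j),\qquad\text{where }X=V+\tau T'\xi.$$

*Step 2: a pointwise bound.* Apply the arithmetic-geometric mean inequality to the $n$ numbers $|1+a_jw_j|^2$ together with the $n$ squared singular values of $I+X$. Since $\operatorname{tr}X=0$ and $\sum_jw_j=0$, the integrand is at most $(1+\Xi/n)^n$ in absolute value, where
$$\Xi=\sum_j(a_j-1)\Re w_j+\frac12\sum_ja_j^2|w_j|^2+\frac12\|X\|_F^2\ \ge\ -n.$$
Using $y\le e^{y-1}$ with $y=\lambda(1+\Xi/n)$, we get
$$|\Phi(\tau)|\le\lambda^{-n}e^{n(\lambda-1)}\,\mathbf Ee^{\lambda\Xi}.$$

*Step 3: the exponential moment.* We have $\|X\|_F^2\le(1+\kappa)\|V\|_F^2+2\kappa^{-1}\tau^2\|T'\xi\|_F^2$ and $\lambda\tau^2/\kappa\le\beta/2$. Hence
$$\lambda\Xi\le\lambda\sum_j(a_j-1)\Re w_j+(1+\kappa)^2\lambda\tau\rho|\zeta|^2+\frac\beta2\|T'\xi\|_F^2.$$
Hoeffding's lemma states that $\mathbf Ee^Y\le e^{c^2/2}$ if $\mathbf EY=0$ and $|Y|\le c$. It gives
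$$\mathbf E_\varphi\exp\Bigl(2\lambda\sum_j(a_j-1)\Re w_j\Bigr)\le\exp\bigl(2\kappa^2\lambda\tau\rho|\zeta|^2\bigr).$$
We apply the Cauchy–Schwarz inequality in $\varphi$. Since $(1+\kappa)^2+\kappa^2\le1+4\kappa$ and $\lambda\tau\rho=1/(1+5\kappa)$, we obtain
$$\mathbf Ee^{\lambda\Xi}\le\mathbf E_\zeta\exp\Bigl(\frac{1+4\kappa}{1+5\kappa}|\zeta|^2\Bigr)\cdot\Bigl(\mathbf E_\varphi\,e^{\beta\|T'\xi\|_F^2}\Bigr)^{1/2}.$$
The first factor equals $(5+1/\kappa)^r$.

For the second factor, let $Y$ be a standard Gaussian vector in $\mathbb C^{n\times n}$, regarded as a real Euclidean space. Note that $T'\xi=T'(\xi-\mathbf 1)$ and $|\xi_j-1|\le\ell+1$. By Hoeffding's lemma again,
$$\begin{aligned}\mathbf E_\varphi\,e^{\beta\|T'\xi\|_F^2}&=\mathbf E_Y\mathbf E_\varphi\exp\Bigl(\sqrt{2\beta}\;\Re\langle\xi-\mathbf 1,(T')^*Y\rangle\Bigr)\\&\le\mathbf E_Y\exp\Bigl(\beta(\ell+1)^2|(T')^*Y|^2\Bigr)=\prod_{i>r}\Bigl(1-\frac{\sigma_i^2}{2\eta^2}\Bigr)^{-1}\le e^{b^2/\eta^2}.\end{aligned}$$
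The last step uses $(1-y)^{-1}\le e^{2y}$ for $0\le y\le1/2$. Both factors are thus bounded in terms of $\rho$, $\theta$ and $b$, which proves (4.1.1). ∎

## 5. Proofs of Theorems 1.3 and 1.6

### (5.1) Separating the Gaussian term

For formal power series $F=\sum F_\alpha t^\alpha$ and $H=\sum H_\alpha t^\alpha$ in $t_1,\dots,t_n$, define
$$[F,H]_k=\sum_{|\alpha|=k}\alpha!\,F_\alpha H_\alpha,$$
where $|\alpha|=\sum_j\alpha_j$ and $\alpha!=\prod_j\alpha_j!$. This pairing is symmetric, and
$$[t_jF,H]_k=[F,\partial H/\partial t_j]_{k-1}.\tag{5.1.1}$$

Let $B$ be any $n$-tuple of $n\times n$ matrices and let $y$ be a further variable. Put
$$f=\exp\Bigl(\sum_{m\ge2}\frac{(-1)^{m-1}}my^{m-2}\sum_jt_j^m\Bigr),\qquad g=\exp\Bigl(\sum_{m\ge2}\frac{(-1)^{m-1}}my^{m-2}\operatorname{tr}\bigl((T_Bt)^m\bigr)\Bigr).$$
Then $[f,g]_k$ is a polynomial in $y$, which we write as $\sum_qc_{k,q}y^q$. Its coefficients are polynomials in the entries of $B$ and are invariant under simultaneous similarity.

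Suppose that $B$ is centered and $y=1$. Then $f=\prod_j(1+t_j)e^{-t_j}$ and $g=\det(I+T_Bt)$. The series $f-\prod_j(1+t_j)$ is divisible by $\sum_jt_j$, while $\sum_j\partial g/\partial t_j=0$. By (5.1.1),
$$c_k=\Bigl[\prod_j(1+t_j)e^{-t_j},\ \det(I+T_Bt)\Bigr]_k=\sum_qc_{k,q}.\tag{5.1.2}$$

For any $B$, setting $y=0$ turns $f$ and $g$ into
$$f_0=e^{-t\cdot t/2},\qquad g_0=e^{-t\cdot Gt/2},\qquad\text{where }G=G(B).$$
Let $\xi$ be a standard Gaussian vector in $\mathbb R^n$. Since $f_0=\mathbf Ee^{i\xi\cdot t}$, the number $[f_0,H]_k$ is the expected value at $i\xi$ of the degree $k$ part of $H$. Hence, for small $z$,
$$\sum_{k\ge0}c_{k,0}z^k=\mathbf Ee^{z^2\xi\cdot G\xi/2}=\det(I-z^2G)^{-1/2}=\exp\sum_{m\ge1}\frac{z^{2m}\operatorname{tr}G^m}{2m}.\tag{5.1.3}$$

**(5.2) Lemma.** *Let $B$ be a tuple, not necessarily centered, with $\|B_j\|\le b$ for all $j$. Then for $1\le k\le n$,*
$$\sum_q|c_{k,q}|\,(n/k)^{q/2}\le(7b)^k.$$

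*Proof.* Let $Y=\sqrt{n/k}$ and
$$\psi(u)=\exp\Bigl(n\sum_{m\ge2}\frac{Y^{m-2}u^m}m\Bigr)=\sum_j\psi_ju^j.$$
Replace all coefficients of $f$ and $g$ by their absolute values, set $y=Y$, and call the results $f^+$ and $g^+$. The coefficients of $f^+(u,\dots,u)$ are at most those of $\psi(u)$. Since $|\operatorname{tr}(B_{j_1}\cdots B_{j_m})|\le nb^m$, the coefficients of $g^+$ are at most those of $\psi\bigl(b(t_1+\dots+t_n)/n\bigr)$.

Now $[F,(t_1+\dots+t_n)^k]_k=k!\sum_{|\alpha|=k}F_\alpha$ for every $F$. So the sum in question is at most
$$[f^+,g^+]_k\le k!\,(b/n)^k\,\psi_k^2.$$
Finally, $\psi(1/(2Y))\le e^{k/4}$, so $\psi_k\le(2Y)^ke^{k/4}$. The sum is therefore at most $k!\,k^{-k}(4\sqrt e\,b)^k\le(7b)^k$. ∎

### (5.3) Proofs of the theorems

Let $B$ be the tuple of Theorem 3.1 at $s=1$. Then $G(B)$ is the matrix $G$ of Theorem 1.6, and $\|G\|\le\rho^2$. Put $\theta=(1+\rho)/2$. All implied constants below depend on $\gamma$ alone.

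By (2.1.1), the exponent in (5.1.3) is $O(1)$ for $|z|\le1/\theta$. Hence $c_{k,0}=O(\theta^k)$, and $\sum_kc_{k,0}=\det(I-G)^{-1/2}$ is bounded away from $0$.

Let $K=\lfloor\ln n/(4\ln(7b))\rfloor$. For $k\le K$, formula (5.1.2) and Lemma 5.2 give
$$|\omega_kc_k-c_{k,0}|\le(\omega_k-1)|c_k|+|c_k-c_{k,0}|\le n^{1/4}\Bigl(\frac{k^2}n+\sqrt{\frac kn}\Bigr).$$
For $k>K$ we use Theorem 4.1. By (2.5.1),
$$\Delta(B)=\det(I-G)^{-1/2}+O\bigl(n^{-1/5}+\theta^K\bigr)=\det(I-G)^{-1/2}\bigl(1+O(n^{-c})\bigr)$$
for some $c=c(\gamma)>0$. Together with (3.1.4), this proves Theorem 1.6.

In particular, there are $n_0$ and $c_*>0$, depending on $\gamma$ alone, such that
$$|\Delta(B)|\ge c_*\qquad\text{for }n\ge n_0.\tag{5.3.1}$$
Theorem 1.3 follows from (3.1.4). ∎

## 6. Proof of Theorem 1.4

We use the following theorem of Banach [Ba38].

**(6.1) Theorem.** *If $p$ is a symmetric $k$-linear form on a complex Hilbert space, then the supremum of $|p(X_1,\dots,X_k)|$ over unit vectors $X_1,\dots,X_k$ equals the supremum of $|p(X,\dots,X)|$ over unit vectors $X$.*

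### (6.2) Proof of Theorem 1.4

Apply Theorem 3.1 in case (C) with $\gamma=1/4$ and $s=1$. The numbers $h_j=\|B_j\|_F/n$ satisfy $\sum_jh_j^2\le\rho^2=1/15$. By (3.1.4), it suffices to show that $|\Delta(B)-1|<1$.

We have $c_0=1$, $c_1=0$ and $c_2=\frac12\operatorname{tr}G$. Since $\omega_2\le2$, we get $|\omega_2c_2|\le1/15$.

Let $3\le k\le n$ and put $\Lambda=n^n/\bigl(k^k(n-k)^{n-k}\bigr)$. Let $e_k(X)$ be the degree $k$ part of $\det(I+X)$. If $\operatorname{tr}X=0$ and $\|X\|_F=1$, then the arithmetic-geometric mean inequality gives $|\det(I+zX)|\le(1+|z|^2/n)^{n/2}$. Hence
$$|e_k(X)|\le\inf_{r>0}r^{-k}(1+r^2/n)^{n/2}=n^{-k/2}\sqrt\Lambda.$$
Apply Theorem 6.1 to the polarization of $e_k$ on the space of matrices of trace $0$. It shows that the coefficients $g_\alpha$ of $\det(I+T_Bt)$ satisfy
$$\alpha!\,|g_\alpha|\le k!\,n^{-k/2}\sqrt\Lambda\;h^\alpha\qquad\text{for }|\alpha|=k.\tag{6.2.1}$$

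Replacing the Taylor coefficients of $(1+u)e^{-u}$ by their absolute values, we get a function $\chi$ with $\chi(0)=1$ and $\chi'(u)=ue^u$. Since $e^{u-3u^2/4}\le e^{1/3}<3/2$, comparing derivatives shows that $\chi(u)\le e^{3u^2/4}$ for $u\ge0$. Therefore the coefficients $f_\alpha$ of $\prod_j(1+t_j)e^{-t_j}$ satisfy
$$\sum_{|\alpha|=k}|f_\alpha|h^\alpha\le\inf_{r>0}r^{-k}\prod_j\chi(rh_j)\le\inf_{r>0}r^{-k}e^{r^2/20}=\Bigl(\frac e{10k}\Bigr)^{k/2}.\tag{6.2.2}$$

We have $(n/k)^k\le\binom nk$ and $\Lambda/\binom nk=\nu_k\nu_{n-k}/\nu_n\le e\sqrt k$. Combining (5.1.2), (6.2.1) and (6.2.2), we obtain
$$|\omega_kc_k|\le\frac{\sqrt\Lambda\,(n/k)^{k/2}}{\binom nk}\Bigl(\frac e{10}\Bigr)^{k/2}\le\sqrt e\;k^{1/4}\Bigl(\frac e{10}\Bigr)^{k/2}.$$
The right hand side is less than $0.31$ for $k=3$, and the ratio of consecutive values is less than $0.57$ for $k\ge3$. Hence
$$|\Delta(B)-1|\le\frac1{15}+\frac{0.31}{0.43}<0.8.\qquad∎$$

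## 7. Proof of Theorem 1.5

All constants in this section depend on $\gamma$ alone. Fix $\gamma'>\gamma$ in the range allowed by the same case, (H) or (C). Apply Theorem 3.1, with $\gamma'$ in place of $\gamma$, to the tuple $(\gamma'/\gamma)Z_k$, and rescale the parameter. We obtain scaling factors $x_k(s)$ for the matrices $I+sZ_k$ that are holomorphic and bounded by $b$ in the disc $|s|<\gamma'/\gamma$.

Let $x$, $S$ and $B$ correspond to $s=1$, and let $A_k=I+Z_k$. The estimates of Sections 4 and 5 apply to $B$, with $b$, $\theta$, $n_0$ and $c_*$ determined by $\gamma'$.

Let $K=\lceil C_1\ln(2/\epsilon)\rceil$, where $C_1$ is a sufficiently large constant. If $n\le\max\{n_0,2K\}$, we compute $D$ exactly from (1.1.2). This takes $2^nn^{O(1)}=(2n/\epsilon)^{O(1)}$ time. From now on, $n>\max\{n_0,2K\}$.

### (7.1) Truncation

Put
$$C_2=2\ln\frac{20b}\theta,\qquad E=\Bigl\lceil\frac{C_2K}{\ln(n/K)}\Bigr\rceil,\qquad\Psi(B)=\sum_{k\le K}\omega_k\sum_{q\le E}c_{k,q}.$$
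By Theorem 4.1, formula (5.1.2), Lemma 5.2 and the bound $\omega_k\le e^k$,
$$|\Delta(B)-\Psi(B)|\le O(\theta^K)+\Bigl(\frac Kn\Bigr)^{E/2}\sum_{k\le K}(7eb)^k=O(\theta^K).$$
In view of (5.3.1), we can choose $C_1$ so that $\Psi(B)$ approximates $\Delta(B)$ within relative error $\epsilon/4$.

### (7.2) Computing $\Psi$

We show how to evaluate $\Psi$ at an arbitrary tuple. Let $N=\binom{2n+6E}{6E}$ be the number of pairs of multi-indices $(\alpha,\beta)$ with $|\alpha|+|\beta|\le6E$. It is the coefficient of $u^{6E}$ in $(1-u)^{-2n-1}$. Taking $u=K/n\le1/2$, we get
$$N\le(n/K)^{6E}e^{6K}\le n^6e^{6(C_2+1)K}=(2n/\epsilon)^{O(1)}.$$

Write $f=f_0\widetilde f$ and $g=g_0\widetilde g$. Since $m\le3(m-2)$ for $m\ge3$, the coefficients of $y^q$ in $\widetilde f$ and $\widetilde g$ are polynomials in $t$ of degree at most $3q$. We can thus compute $\widetilde f$ and $\widetilde g$ modulo $y^{E+1}$ in $N^{O(1)}$ time. To do so, we find $\operatorname{tr}\bigl((T_Bt)^m\bigr)$ for $m\le E+2$ by multiplying matrices with polynomial entries, and then expand the exponentials.

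It remains to compute the numbers
$$M_k(\alpha,\beta)=[t^\alpha f_0,\ t^\beta g_0]_k\qquad\text{for }k\le K\text{ and }|\alpha|+|\beta|\le6E.$$
The values $M_k(0,0)=c_{k,0}$ are given by (5.1.3), and $M_0(\alpha,\beta)=0$ unless $\alpha=\beta=0$. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis vectors. By (5.1.1),
$$\begin{aligned}M_k(\alpha+\mathbf e_j,\beta)&=\beta_jM_{k-1}(\alpha,\beta-\mathbf e_j)-\sum_iG_{ji}M_{k-1}(\alpha,\beta+\mathbf e_i),\\M_k(0,\beta+\mathbf e_j)&=-M_{k-1}(\mathbf e_j,\beta),\end{aligned}$$
where the term with $\beta-\mathbf e_j$ is absent if $\beta_j=0$. These recurrences lower $k$ and do not increase the total degree of the pair of multi-indices. They fill the table in $O(nKN)$ operations. Hence $\Psi$ can be evaluated in $(2n/\epsilon)^{O(1)}$ time.

### (7.3) Computing the scaling

By Theorem 3.1,
$$x_k(s)=n\Big/\operatorname{tr}\Bigl((I+sZ_k)\Bigl(I+\frac sn\sum_jx_j(s)Z_j\Bigr)^{-1}\Bigr).$$
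Modulo $s^{m+1}$, the right hand side depends only on $x(s)$ modulo $s^m$. Starting from $x(0)=\mathbf 1$, we can therefore compute the Taylor polynomial of $x(s)$ of degree $m$ in $(nm)^{O(1)}$ time. Let $\widehat x$ be its value at $s=1$. By Cauchy's inequality,
$$\vartheta:=\max_k|\widehat x_k-x_k|=O\bigl((\gamma/\gamma')^m\bigr).$$
The algorithm outputs
$$\widehat D=\frac{n!\,\det\widehat S}{\widehat x_1\cdots\widehat x_n}\,\Psi(\widehat B),\qquad\text{where }\widehat S=\frac1n\sum_k\widehat x_kA_k,\quad\widehat B_k=\widehat x_kA_k\widehat S^{-1}-I.$$

To estimate the error, let $\widehat x$ vary in the polydisc $\max_k|\widehat x_k-x_k|\le1/(4b)$. There $\|\widehat S^{-1}\|\le2b$ and $\|\widehat B_k\|=O(1)$. By Lemma 5.2, $\Psi(\widehat B)$ is a holomorphic function of $\widehat x$ bounded by $e^{O(K)}$. At $\widehat x=x$ it equals $\Psi(B)$, by invariance under similarity. The Schwarz lemma gives
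$$|\Psi(\widehat B)-\Psi(B)|\le e^{O(K)}\vartheta.$$
Replacing $x$ by $\widehat x$ multiplies $\det S/(x_1\cdots x_n)$ by $e^{O(n\vartheta)}$.

Thus, for a suitable $m=O(\ln(2n/\epsilon))$, each of these two changes contributes a relative error of at most $\epsilon/4$. By (3.1.4) and Section 7.1, the total relative error is at most $(1+\epsilon/4)^3-1<\epsilon$. ∎
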